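\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\SK}{F_{\rm SK}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\sech}{sech}

\title{\bf Low-temperature breakdown of the large-connectivity expansion in diluted spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of the Viana--Bray spin glass with average degree $d$ has a formal expansion in powers of $1/d$ around the Sherrington--Kirkpatrick model. It has been predicted that full replica symmetry breaking makes this expansion well defined down to zero temperature. We show that the prediction is correct for the first coefficient and fails at the second order. The coefficient of $1/d$ has a finite limit as $\beta\to\infty$. For every $k\geq3$, the coefficient with which the $2k$-th moment of the couplings first enters the expansion is of exact order $\beta^{2k-5}$. We also construct couplings with a finite sixth moment whose ground state energy is not of the form $a_0+a_1/d+O(d^{-2})$. These results come from a singularity of exact order $|y|^5$ in the response of the Parisi ground state to a bond of strength $y$.

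\medskip
\noindent\emph{Keywords:} Viana--Bray model; large-connectivity expansion; Parisi formula; M\'ezard--Parisi formula; universality.

\noindent\emph{Mathematics Subject Classification:} 82B44, 82D30, 60K35.
\end{abstract}

\tableofcontents

\section{Introduction}

A spin glass on a sparse random graph of large average degree is close to the Sherrington--Kirkpatrick (SK) model. This paper concerns the corrections to that approximation, and whether they survive the zero-temperature limit.

We use the following models. Call a finite symmetric measure $\nu$ on $\R$ \emph{admissible} if $\int y^2\nu(dy)=1$. Let $(y_k)$ be a Poisson process with intensity $N\nu/2$, and let $i_k,j_k$ be independent and uniform on $\{1,\dots,N\}$. For $\sigma\in\{-1,1\}^N$, set
\[
H_N(\sigma)=\sum_k y_k\sigma_{i_k}\sigma_{j_k},\qquad
F(\nu,\beta)=\lim_{N\to\infty}\frac1{\beta N}\E\log\sum_\sigma e^{\beta H_N(\sigma)}.
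\]
The ground state energy $F(\nu,\infty)=\lim_N N^{-1}\E\max H_N$ is within $\beta^{-1}\log2$ of $F(\nu,\beta)$. If $J$ is symmetric with unit variance, the Viana--Bray model \cite{VB} with average degree $d$ corresponds to
\[
\nu_{J,d}=d\cdot{\rm Law}(J/\sqrt d),\qquad F_J(d,\beta)=F(\nu_{J,d},\beta).
\]
As $d\to\infty$, $F_J(d,\beta)$ converges to the SK free energy $\SK(\beta)$. This is due to Guerra and Toninelli \cite{GT}. Dembo, Montanari and Sen \cite{DMS} used the zero-temperature version of this limit to find the extremal cuts of sparse random graphs.

The replica method predicts an expansion
\begin{equation}\label{formal}
F_J(d,\beta)\sim \SK(\beta)-\frac{f_1(\beta)}{d}-\frac{f_2(\beta)}{d^2}-\cdots.
\end{equation}
De Dominicis and Goldschmidt \cite{DG,GD} expressed $f_1$ through overlaps of two and four replicas. They found that it diverges as $\beta\to\infty$ under one step of replica symmetry breaking. Parisi and Tria \cite{PTr} found a weaker divergence under two steps. They concluded that the divergence is an artefact of using finitely many steps, and that the expansion is well defined at zero temperature. Boschi and Parisi \cite[Section~3]{BP} state the resulting questions explicitly: do the limits $\lim_{\beta\to\infty}f_k(\beta)$ exist, and do they give an expansion of the ground state energy? For $k=1$ they cancel the terms of orders $\beta^3$ and $\beta^2$ analytically, and give numerical evidence that the terms of order $\beta$ cancel too. See \cite{DNR} for recent work in physics on such expansions. We know of no published proof of a correction term in \eqref{formal} in the spin glass phase.

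Our first main result (Theorem~\ref{thm:1}) concerns the \emph{bond function} $\psi_\beta(y)$. This is the change in free energy when two spins of the Parisi solution are joined by a bond of strength $y$; see \eqref{psi}. We prove that at zero temperature
\begin{equation}\label{five}
\psi_\infty(y)-\tfrac12\psi_\infty''(0)y^2-\tfrac1{24}\psi_\infty^{(4)}(0)y^4\asymp|y|^5,\qquad |y|\leq1.
\end{equation}
We also prove that $\psi^{(4)}_\beta(0)$ converges as $\beta\to\infty$, and that $|\psi_\beta^{(2k)}(0)|\asymp\beta^{2k-5}$ for $k\geq3$. The exponent has a simple origin. The local field of a spin is smaller than $y$ with probability of order $y^2$. This happens at both ends of the bond with probability of order $y^4$, and the energy at stake is then of order $y$.

The second main result (Theorem~\ref{thm:2}) connects $\psi_\beta$ with \eqref{formal}. At every positive temperature the first-order expansion holds, with $f_1(\beta)=-\psi_\beta^{(4)}(0)\E J^4/48$. So $f_1$ has a finite zero-temperature limit, as conjectured. On the other hand, the $2k$-th moment of $J$ first appears at order $d^{1-k}$, with a coefficient proportional to $\psi_\beta^{(2k)}(0)$. Consequently the second-order term is unbounded in $\beta$ for every $J$ with a finite sixth moment, with the possible exception of a single value of the ratio $\E J^6/(\E J^4)^2$. In particular it is unbounded for at least one of the two standard choices, random signs and Gaussian couplings.

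The third main result (Theorem~\ref{thm:3}) concerns the ground state itself. We construct two laws whose free energies differ by $o(d^{-2})$ at every positive temperature, while at least one of their ground state energies has no expansion $a_0+a_1/d+O(d^{-2})$. We also show that no amount of moment matching gives a universality bound for the ground state that is better than the fifth absolute moment.

Some questions remain open. We do not prove that $f_2(\beta)$ exists for an individual law, and our statements do not assume it. We do not determine whether an exceptional ratio exists, so random signs taken alone are not decided. The two laws in the first part of Theorem~\ref{thm:3} are unbounded. In view of \eqref{five} we expect a term of order $d^{-3/2}$ in the ground state energy for bounded couplings, but we do not prove this.

We rely on two recent theorems: the M\'ezard--Parisi formula \cite{Pan26,OAI}, and Lopatto's theorem that the support of the Parisi measure is an interval \cite{Lop}. The comparison of two laws is an interpolation in the manner of \cite{GT,CH}. We carry it to the first unmatched moment and identify the resulting multi-overlaps through the universality of the cavity field. Y.-T.~Chen \cite{YTC} used these two devices for Gibbs measures on the complete graph. The scaling of the Parisi solution near overlap one, which we establish up to constants in Section~\ref{sec:par}, was predicted in \cite{SD,Pankov}. Estimates for the endpoint of the Parisi measure also appear in \cite{HBC}.

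\paragraph{Organization of the paper.}
Section~\ref{sec:pre} recalls the two variational formulas. Section~\ref{sec:bond} studies the bond function. Section~\ref{sec:pos} treats the expansion at positive temperature, and Section~\ref{sec:zero} treats ground states. The estimates for the Parisi solution used along the way are proved in Section~\ref{sec:par}, which is independent of Sections~\ref{sec:bond}--\ref{sec:zero}. We write $T=1/\beta$. Constants $c,C>0$ may change from line to line and do not depend on $\beta$ unless this is stated.

\section{Hierarchical averages and variational formulas}\label{sec:pre}

A \emph{hierarchy} is a standard probability space with a filtration $\F_0\subset\dots\subset\F_r$ and exponents $0=v_0<v_1\leq\dots\leq v_r$. For an $\F_r$-measurable $X$, put
\[
X_r=X,\qquad X_{\ell-1}=v_\ell^{-1}\log\E[e^{v_\ell X_\ell}\mid\F_{\ell-1}],\qquad \val X=\E X_0 .
\]
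We call $X_\ell$ the \emph{conditional value} of $X$ at level $\ell$. Nothing changes if we insert a trivial level, or split a level into two with the same exponent. Independent objects are placed on product spaces. We write $\E_v=\E[\,\cdot\mid\F_\ell]$, where $\ell$ is the last level with $v_\ell\leq v$. We use three standard facts.

\begin{itemize}
\item[(H1)] The \emph{tilt by $X$} is the measure $Q$ with density $\prod_{\ell\geq1}e^{v_\ell(X_\ell-X_{\ell-1})}$. Backward induction gives $\val{X+Z}-\val X=\val Z_Q$.
\item[(H2)] If all exponents are at most $\Lambda$, then $\val X=\Lambda^{-1}\E\log\la e^{\Lambda X}\ra$. Here $\la\cdot\ra$ is the average over a Ruelle cascade with parameters $v_\ell/\Lambda$. Its vertices carry the randomness of the successive levels, independently of the weights, and a level with exponent $\Lambda$ is averaged inside the leaves. We have $\E\la Z\ra=\E Z$ and
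\[
\E\la Z\ra^2=\frac1\Lambda\int_0^\Lambda\E(\E_vZ)^2dv,\qquad
\E\frac{\la Ze^{\Lambda X}\ra}{\la e^{\Lambda X}\ra}=\E_QZ.
\]
See \cite[Chapters~2 and~4]{Pan13}.
\item[(H3)] If all exponents are at most $\Lambda$ and $|\partial_y^jX(y)|\leq C_j\Lambda^{j-1}$ for all $j\geq1$, then $\val{X(y)}$ and the conditional values obey the same bounds with other constants. This follows by differentiating the formula in (H2).
\end{itemize}

\paragraph{The M\'ezard--Parisi formula.}
Fix $\beta<\infty$. A \emph{spin} is a $\{-1,1\}$-valued variable $\sigma$ on a hierarchy with $v_r=\beta$. Put $q^\sigma(v)=\E(\E_v\sigma)^2$. Let $\epsilon$ always denote an independent $\F_0$-measurable fair sign. For two spins, taken as independent copies, define
\[
W_y(\sigma,\tau)=\val{\epsilon y\sigma\tau}.
\]
By (H2),
\begin{equation}\label{W}
W_y(\sigma,\tau)=T\log\cosh\beta y-T\sum_{n\geq1}\frac{\tanh^{2n}\beta y}{2n}\,\E\big[R^\sigma_{2n}R^\tau_{2n}\big].
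\end{equation}
Here $R_{n}^\sigma$ is the expected product of $n$ samples of $\sigma$ given their genealogy in the cascade. Hence
\begin{equation}\label{Delta}
\Delta_y(\sigma,\tau):=2W_y(\sigma,\tau)-W_y(\sigma,\sigma)-W_y(\tau,\tau)\geq0 .
\end{equation}

Given $\nu$ and a spin $\tau$, let $Y=\sum_ky_k\tau_k$. The points $y_k$ form an $\F_0$-measurable Poisson process with intensity $\nu$, and the $\tau_k$ are independent copies of $\tau$. Let $\sigma_0$ be a fair sign revealed at the last level. Set
\[
S(Y)=T\log2+\val{\sigma_0Y},\qquad
\M_\nu(\tau)=S(Y)-\frac12\int W_y(\tau,\tau)\,\nu(dy).
\]
The M\'ezard--Parisi formula states that
\begin{equation}\label{MP}
F(\nu,\beta)=\inf_\tau\M_\nu(\tau),
\end{equation}
where the infimum runs over all hierarchies and spins. The upper bound is from \cite{FL,PT}. For compactly supported $\nu$ the lower bound is \cite[Theorem~2.1]{Pan26}; see also \cite{OAI}. General $\nu$ follow by truncation, which changes both sides by at most $C\int_{|y|>L}|y|\,\nu(dy)$.

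The \emph{cavity spin} $\hat\tau$ is $\sigma_0$ under the tilt by $\sigma_0Y$. By (H1), for every independent spin $\kappa$,
\begin{equation}\label{cav}
S(Y+\epsilon y\kappa)-S(Y)=W_y(\hat\tau,\kappa).
\end{equation}

\paragraph{The Parisi formula.}
Let $\beta\in(0,\infty]$, and let $\gamma:[0,1)\to[0,\beta]$ be finite, nondecreasing, right-continuous and integrable. Consider
\begin{equation}\label{PDE}
\partial_qu+\tfrac12\big(\Delta u+\gamma(q)|\nabla u|^2\big)=0 .
\end{equation}
Let $\Phi_\gamma(q,x)$ be the solution on $\R$ with $\Phi_\gamma(1,x)=T\log2\cosh\beta x$, read as $|x|$ if $\beta=\infty$. Then
\[
\SK(\beta)=\min_\gamma P_\beta(\gamma),\qquad P_\beta(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^1q\gamma(q)\,dq,
\]
and the minimizer $\gamma_\beta$ is unique. See \cite{Tal,AC15} for $\beta<\infty$ and \cite{AC17,CHL} for $\beta=\infty$.

For $q<q'$, solutions of \eqref{PDE} have the control representation \cite{AC15,JT}
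\begin{equation}\label{control}
u(q,x)=\sup_\alpha\E\Big[u\Big(q',x+\int_q^{q'}\gamma\alpha\,ds+B_{q'}-B_q\Big)-\frac12\int_q^{q'}\gamma|\alpha|^2ds\Big].
\end{equation}
Here $B$ is a Brownian motion, and the adapted control $\alpha$ may be taken bounded by the Lipschitz constant of $u(q',\cdot)$. In particular, solutions are Lipschitz functions of $\gamma\in L^1$. The Parisi diffusion is
\[
dX_q=\gamma(q)\,\partial_x\Phi_\gamma(q,X_q)\,dq+dB_q,\qquad X_0=0.
\]
If $\gamma$ is a step function, cut $B$ into levels at the jumps of $\gamma$ and give each level the exponent $\gamma$. We call $z=B_1$, on this hierarchy, the \emph{Gaussian field} of $\gamma$. Then \eqref{PDE} is the recursion for conditional values, $\Phi_\gamma(0,0)=S(z)$, and $B$ has the law of $X$ under the tilt by $\sigma_0z$.

Finally let $U(q,a,b,y)$ solve \eqref{PDE} in $(a,b)\in\R^2$, with
\[
U(1,a,b,y)=T\log\sum_{\sigma,\sigma'=\pm1}e^{\beta(a\sigma+b\sigma'+y\sigma\sigma')},
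\]
read as a maximum if $\beta=\infty$. The \emph{bond function} is
\begin{equation}\label{psi}
\psi_{\beta,\gamma}(y)=U(0,0,0,y)-U(0,0,0,0),\qquad \psi_\beta=\psi_{\beta,\gamma_\beta}.
\end{equation}
It is even in $y$. For a step function $\gamma$ and $\beta<\infty$, (H1) gives $\psi_{\beta,\gamma}(y)=W_y(\sigma,\sigma)$, where $\sigma$ is $\sigma_0$ under the tilt by $\sigma_0z$.

\section{The fifth-power singularity of the bond function}\label{sec:bond}

The following is our first main result.

\begin{thm}\label{thm:1}
For every $\beta\in(0,\infty]$ there is a finite symmetric measure $\mu_\beta$ with
\begin{equation}\label{spec}
\psi_\beta(y)=\int\frac{1-\cos\xi y}{\xi^2}\,\mu_\beta(d\xi).
\end{equation}
There are $\beta_0,c,C$ such that, for all $\beta\in[\beta_0,\infty]$,
\begin{equation}\label{tail}
\mu_\beta(|\xi|\geq R)\leq CR^{-3}\quad(R\geq1),\qquad
\mu_\beta(|\xi|\geq R)\geq cR^{-3}\quad(1\leq R\leq c\beta).
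\end{equation}
Moreover:
\begin{itemize}
\item[\rm(i)] $\psi_\beta^{(4)}(0)\to\psi_\infty^{(4)}(0)\in(-\infty,0)$ as $\beta\to\infty$;
\item[\rm(ii)] $c_k\beta^{2k-5}\leq(-1)^{k-1}\psi_\beta^{(2k)}(0)\leq C_k\beta^{2k-5}$ for $k\geq3$ and $\beta_0\leq\beta<\infty$;
\item[\rm(iii)] the estimate \eqref{five} holds.
\end{itemize}
\end{thm}

The proof uses the following estimates, which are proved in Section~\ref{sec:par}.

\begin{prop}\label{prop:par}
Let $\beta_0\leq\beta<\infty$ and $\gamma=\gamma_\beta$. Let $q_\beta$ be the smallest $q$ with $\gamma(q)=\beta$, and put $\delta_\beta=1-q_\beta$. Then:
\begin{itemize}
\item[\rm(a)] $\beta^{-2}\leq\delta_\beta\leq C\beta^{-2}$, and $\gamma(q)\leq C(1-q)^{-1/2}$ for all $q$;
\item[\rm(b)] $|\partial_x^j\Phi_{\gamma'}(q,x)|\leq C_j(1-q)^{(1-j)/2}$ for $j\geq1$ and every $\gamma'\leq\gamma$;
\item[\rm(c)] $\P(|X_q|\leq r)\leq Cr^2$ whenever $\delta_\beta\leq1-q\leq r^2$;
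\item[\rm(d)] $\P(|X_1|\leq r)\geq cr^2$ whenever $C/\beta\leq r\leq1$.
\end{itemize}
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{thm:1}]
Until Step~6, $\beta$ is finite. We work with step functions $\gamma\leq\gamma_\beta$ that converge to $\gamma_\beta$ in $L^1$, and write $\Phi$ and $\psi$ for the associated functions. By (H3), $\psi\to\psi_\beta$ with all derivatives. The laws of the diffusions converge too. So (c) and (d), used at finitely many scales at a time, hold for the approximations with other constants.

\step1 We prove \eqref{spec}. Let $z,z'$ be independent Gaussian fields on the same cascade, with $\Lambda=\beta$. Put
\[
M=T\log\la\cosh\beta(z+z')\ra,\qquad M'=T\log\la\cosh\beta(z-z')\ra .
\]
Both variables are nonnegative. The fields $z+z'$ and $z-z'$ are independent, so $M$ and $M'$ are i.i.d.\ given the weights $w$ of the cascade. Let $\varphi(\xi)=\E[e^{i\xi M}\mid w]$. Summing over the two spins in \eqref{psi} gives
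\[
\psi(y)=T\,\E\log\cosh\beta\big(y+\tfrac12(M-M')\big)+{\rm const}.
\]
Now $\beta\sech^2\beta y=\int e^{i\xi y}\mathsf k(\xi/\beta)\,d\xi$, where $\mathsf k(u)=u/(2\sinh(\pi u/2))$. Therefore
\begin{equation}\label{mu}
\psi''(y)=\int e^{i\xi y}\mu(d\xi),\qquad \mu(d\xi)=\mathsf k(\xi/\beta)\,\E|\varphi(\xi/2)|^2\,d\xi .
\end{equation}
The measure $\mu$ is positive, with density at most $1/\pi$. By L\'evy's continuity theorem it converges weakly as $\gamma\to\gamma_\beta$, and the limit satisfies \eqref{spec}.

\step2 From now on $\beta\geq\beta_0$. Let $r_i=2^{-i}$ and $q_i=1-r_i^2$ for $1\leq i\leq I$, where $I$ is the last index with $r_I^2\geq\delta_\beta$. By (a), $T\leq r_I\leq CT$. Fix $i$, write $r=r_i$, $q=q_i$ and $s(x)=\tanh(x/r)$, and define
\[
V_i(a,b,y)=\Phi\big(q,a+ys(b)\big)+\Phi\big(q,b+ys(a)\big)-ys(a)s(b).
\]
We show that $V_i$ approximates $U(q,\cdot)$ unless both fields are small:
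\begin{equation}\label{corner}
|U(q,a,b,y)-V_i(a,b,y)|\leq Cr\,e^{-c(|a|+|b|)/r},\qquad |y|\leq4r .
\end{equation}

By symmetry assume $b\geq|a|$. Put $\Gamma=\frac12\int_q^1\gamma$, so that $\Gamma\leq Cr$ by (a). The function $\Phi(q,a+y)+b+\Gamma$, with $q$ now variable, solves \eqref{PDE}. Its terminal data are those of $U$ with $\sigma'$ fixed to $1$. The two terminal functions differ by at most
\[
T\log\big(1+e^{-2\beta(b-|y|)}\big).
\]
In \eqref{control} the drift moves $b$ by at most $Cr$, and the noise has variance $r^2$. Since $T\leq r$, we get
\[
U(q,a,b,y)=\Phi(q,a+y)+b+\Gamma+O(re^{-cb/r}).
\]
In the same way, $\Phi(q,b+y')=b+y'+\Gamma+O(re^{-cb/r})$ for $|y'|\leq4r$. Also $s(b)=1+O(e^{-2b/r})$. Substituting these into $V_i$, the two terms $ys(a)$ cancel and \eqref{corner} follows.

\step3 Let $U_i$ solve \eqref{PDE} on $[0,q_i]$ with terminal data $V_i$, and put $U_{I+1}=U$. Write $\Psi_i(y)=U_i(0,0,0,y)$, so that $\Psi_{I+1}=\psi+{\rm const}$. We claim that, for $i\leq I$ and $j\geq0$,
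\begin{align}
|\Psi_{I+1}(y)-\Psi_i(y)|&\leq Cr_i^5, &&|y|\leq2r_i,\label{LP1}\\
|\partial_y^j(\Psi_{i+1}-\Psi_i)(y)|&\leq C_jr_i^{5-j}, &&|y|\leq r_i.\label{LP2}
\end{align}

Write $r=r_i$ and $q=q_i$ again, and let $h=U_{i+1}(q,\cdot)-V_i$. Apply \eqref{corner} at the scales $i$ and $i+1$, and use \eqref{control} between $q_i$ and $q_{i+1}$. This gives $|h|\leq Cre^{-c(|a|+|b|)/r}$ for $|y|\leq2r$. By (a), (b) and (H3), we also have $|\partial_y^lh|\leq C_lr^{1-l}$ for $l\geq1$. For $i=I$ this uses $\beta\leq C/r_I$. The Landau--Kolmogorov inequality in the variable $y/r$, between the orders $0$ and $2l$, yields
\begin{equation}\label{hloc}
|\partial_y^lh(a,b,y)|\leq C_lr^{1-l}e^{-c(|a|+|b|)/r},\qquad |y|\leq r,\ l\geq0 .
\end{equation}

Put $G=V_i(\cdot,y)-V_i(\cdot,0)$. Then $|\partial_y^lG|\leq C_lr^{1-l}$ for $l\geq0$ and $|y|\leq2r$. Since $V_i(a,b,0)=\Phi(q,a)+\Phi(q,b)$, the tilt by $V_i(\cdot,0)$ makes $a$ and $b$ independent copies of $X_q$. The exponents on $[0,q]$ are at most $\Lambda=C/r$. So (H1) and (H2), for this tilted hierarchy, give
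\[
\Psi_{i+1}-\Psi_i=\int_0^1\E\frac{\la he^{\Lambda(G+\lambda h)}\ra}{\la e^{\Lambda(G+\lambda h)}\ra}\,d\lambda .
\]
The exponentials lie between two positive constants. After $j$ differentiations in $y$, every term still contains a factor $\partial_y^lh$ with $l\geq0$. By \eqref{hloc}, the $j$-th derivative is therefore at most
\[
C_jr^{1-j}\big(\E e^{-c|X_q|/r}\big)^2 .
\]
By (c), $\E e^{-c|X_q|/r}\leq Cr^2$. This proves \eqref{LP2}. The same argument with $j=0$ and $h=U(q,\cdot)-V_i$ proves \eqref{LP1}.

\step4 We prove the upper bounds. By (H3), $|\partial_y^j\Psi_1|\leq C_j$ for $j\geq1$. Summing \eqref{LP2} at $y=0$ gives $|\psi^{(j)}(0)|\leq C_j\beta^{j-5}$ for $j\geq6$. This is the upper bound in (ii).

Next consider the sixth difference
\[
D_y\psi:=\sum_{j=-3}^3(-1)^{j+1}\binom6{3+j}\psi(jy)=\int\frac{(2\sin(\xi y/2))^6}{\xi^2}\,\mu(d\xi),\qquad 0<y\leq\tfrac16 .
\]
Let $i$ be the first index with $r_i<3y$, or $i=I+1$ if there is none. Write
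\[
\Psi_{I+1}=\Psi_1+\sum_{l<i}(\Psi_{l+1}-\Psi_l)+(\Psi_{I+1}-\Psi_i).
\]
By \eqref{LP2} with $j=6$, the first two parts contribute at most $Cy^6(1+\sum_{l<i}r_l^{-1})\leq Cy^5$ to $D_y\psi$. By \eqref{LP1}, the last part contributes at most $Cy^5$. Taking $y=1/R$ gives $\mu(R\leq|\xi|\leq2R)\leq CR^{-3}$ for $R\geq6$. Summing over dyadic ranges, and using the density bound for small $R$, proves the first half of \eqref{tail}.

\step5 We prove the lower bounds. The point is that $M$ cannot be negative but is often small, so its law cannot be very smooth.

Let $C/\beta\leq r\leq1$, where $C\geq2$ is large enough for (d). Note that
\[
\la\cosh\beta z\cosh\beta z'\ra=\tfrac12(e^{\beta M}+e^{\beta M'})\geq e^{\beta(M+M')/2}.
\]
By (d) and (H2),
\begin{align*}
cr^4\leq\P(|X_1|\leq r)^2
&=\E\frac{\la{\bf 1}\{|z|\leq r,|z'|\leq r\}\cosh\beta z\cosh\beta z'\ra}{\la\cosh\beta z\cosh\beta z'\ra}\\
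&\leq\E\min\big\{1,e^{\beta(2r-(M+M')/2)}\big\}
\leq e^2\,\E\Big(\E\big[e^{-M/(2r)}\mid w\big]\Big)^2 .
\end{align*}
Let $H(u)=(\sech)''(u+2)$. Since $(\sech)''=\sech-2\sech^3$, we have $H(u)\geq ce^{-u}$ for $u\geq0$. The Fourier transform of $H$ is bounded by $C\xi^2e^{-\pi|\xi|/2}$. As $M\geq0$, Fourier inversion gives
\[
\E\big[e^{-M/(2r)}\mid w\big]\leq C\,\E\big[H(M/(2r))\mid w\big]\leq Cr\int(r\xi)^2e^{-\pi r|\xi|/2}|\varphi(\xi/2)|\,d\xi .
\]
Square this, apply the Cauchy--Schwarz inequality, and use \eqref{mu}. Since $r\geq2T$, we have $1/\mathsf k(\xi/\beta)\leq Ce^{\pi r|\xi|/4}$. We obtain
\begin{equation}\label{edge}
cr^3\leq\int(r\xi)^4e^{-\pi r|\xi|/4}\,\mu(d\xi).
\end{equation}
This inequality passes to $\mu_\beta$.

By Step~4, the region $|\xi|<\vep/r$ contributes at most $C\vep r^3$ to \eqref{edge}, provided that $r\leq\vep$. Fixing $\vep$ small, we get $\mu_\beta(|\xi|\geq\vep/r)\geq cr^3$. This is the second half of \eqref{tail}. The lower bound in (ii) follows by taking $R=c\beta$, because
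\[
(-1)^{k-1}\psi_\beta^{(2k)}(0)=\int\xi^{2k-2}\mu_\beta(d\xi).
\]

\step6 We let $\beta\to\infty$. By (a), Helly's theorem and dominated convergence, the family $(\gamma_\beta)$ is precompact in $L^1$. Every limit point minimizes $P_\infty$. Hence $\gamma_\beta\to\gamma_\infty$ in $L^1$, and $\psi_\beta\to\psi_\infty$ pointwise.

By \eqref{tail} and the density bound, the measures $\mu_\beta$ are bounded and tight, and $\xi^2$ is uniformly integrable. Any weak limit satisfies \eqref{spec} for $\psi_\infty$, so the limit $\mu_\infty$ is unique. It satisfies \eqref{tail}, and the second moments converge. This proves (i).

Finally, $1-\cos u-u^2/2+u^4/24\asymp\min\{u^6,u^4\}$. The left side of \eqref{five} is thus comparable to
\[
\int\min\{(\xi y)^6,(\xi y)^4\}\,\xi^{-2}\mu_\infty(d\xi),
\]
which is of order $|y|^5$ by \eqref{tail}.
\end{proof}

\section{The expansion at positive temperature}\label{sec:pos}

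Put $A_k(\beta)=\psi_\beta^{(2k)}(0)/(2\,(2k)!)$. The variables $J,J'$ are always symmetric with unit variance. Our second main result is the following.

\begin{thm}\label{thm:2}
Let $0<\beta<\infty$.
\begin{itemize}
\item[\rm(i)] If $\E J^4<\infty$, then as $d\to\infty$,
\[
F_J(d,\beta)=\SK(\beta)-\frac{f_1(\beta)}d+o(d^{-1}),\qquad f_1(\beta)=-A_2(\beta)\,\E J^4 .
\]
As $\beta\to\infty$, $f_1(\beta)$ converges to a finite positive limit.
\item[\rm(ii)] Let $k\geq3$. If $J,J'$ have finite moments of order $2k$ and equal moments of all lower orders, then
\[
\lim_{d\to\infty}d^{k-1}\big(F_J(d,\beta)-F_{J'}(d,\beta)\big)=A_k(\beta)\big(\E J^{2k}-\E J'^{2k}\big).
\]
Here $(-1)^{k-1}A_k(\beta)\asymp\beta^{2k-5}$ as $\beta\to\infty$.
\item[\rm(iii)] For $\E J^6<\infty$, put $\rho(J)=\E J^6/(\E J^4)^2$ and
\[
R_J(\beta)=\limsup_{d\to\infty}d^2\Big|F_J(d,\beta)-\SK(\beta)+\frac{f_1(\beta)}d\Big| .
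\]
If $\rho(J)\neq\rho(J')$, then $R_J(\beta)+R_{J'}(\beta)\geq c(J,J')\beta$ for all $\beta\geq\beta_0$, with $c(J,J')>0$.
\end{itemize}
\end{thm}

Whenever the second-order expansion in \eqref{formal} holds, $R_J(\beta)=|f_2(\beta)|$. So (iii) shows that $f_2$ can have a finite zero-temperature limit for at most one value of $\rho$. Random signs have $\rho=1$, and Gaussian couplings have $\rho=5/3$. Expanding \eqref{W} gives
\[
-A_2(\beta)=\frac{\beta^3}{24}\,\E\big(1-4R_2^2+3R_4^2\big),
\]
with the multi-overlaps of the Parisi solution. So $f_1$ is the coefficient studied in \cite{DG,PTr,BP}.

We need two propositions. Call $\tau$ an \emph{$\vep$-minimizer for $\nu$} if $\M_\nu(\tau)\leq F(\nu,\beta)+\vep$.

\begin{prop}\label{prop:int}
Let $\beta<\infty$, let $\nu,\nu'$ be admissible, and put $\nu_t=t\nu+(1-t)\nu'$. For every $\vep>0$ there are $t\in(0,1)$ and an $\vep$-minimizer $\tau$ for $\nu_t$ whose cavity spin satisfies
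\[
F(\nu,\beta)-F(\nu',\beta)\leq\frac12\int W_y(\hat\tau,\hat\tau)\,(\nu-\nu')(dy)+\vep .
\]
The reverse inequality, with $-\vep$, holds for another such pair $(t,\tau)$.
\end{prop}

\begin{proof}[\bf Proof.]
Adding a point $y$ to $Y$ changes $S(Y)$ by at most $|y|$. So the first two derivatives of $S(Y)$ along a segment of Poisson intensities are bounded, uniformly in the hierarchy and the spins. By \eqref{cav} and \eqref{Delta},
\begin{align*}
\partial_t\M_{\nu_t}(\tau)&=\int\big(W_y(\hat\tau,\tau)-\tfrac12W_y(\tau,\tau)\big)(\nu-\nu')(dy)\\
&=\frac12\int\big(W_y(\hat\tau,\hat\tau)+\Delta_y(\hat\tau,\tau)\big)(\nu-\nu')(dy).
\end{align*}
By \eqref{MP}, $\phi(t)=F(\nu_t,\beta)$ is Lipschitz. Choose a point of differentiability $t\in(0,1)$ with $\phi'(t)\geq\phi(1)-\phi(0)$. Let $\tau_n$ be $\vep_n$-minimizers for $\nu_t$, with $\vep_n\to0$. For small $h$ of either sign,
\[
\phi(t+h)\leq\phi(t)+\vep_n+h\,\partial_t\M_{\nu_t}(\tau_n)+Ch^2.
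\]
Hence $\partial_t\M_{\nu_t}(\tau_n)\to\phi'(t)$.

It remains to remove $\Delta_y$. Let $\tau^\lambda$ be the spin that, according to an $\F_0$-measurable coin, equals $\hat\tau_n$ with probability $\lambda$ and $\tau_n$ otherwise. This is again a segment of Poisson intensities, and \eqref{cav} gives
\[
\partial_\lambda\M_{\nu_t}(\tau^\lambda)\big|_{\lambda=0}=-\int\Delta_y(\hat\tau_n,\tau_n)\,\nu_t(dy).
\]
The second derivative in $\lambda$ is bounded, and $\M_{\nu_t}(\tau^\lambda)\geq\M_{\nu_t}(\tau_n)-\vep_n$. So the nonnegative integral tends to zero. Since $\nu+\nu'\leq C_t\nu_t$, the first assertion follows by taking $n$ large. Exchanging $\nu$ and $\nu'$ gives the second.
\end{proof}

The next proposition allows the temperature to vanish at any rate. We will need this in Section~\ref{sec:zero}.

\begin{prop}\label{prop:univ}
Let $\beta_n<\infty$ and $\beta_n\to\beta\in(0,\infty]$. Let $\nu_n$ be admissible, with $\omega_n=\int|y|^3\nu_n(dy)\to0$. Let $\tau_n$ be $o(1)$-minimizers for $\nu_n$ at inverse temperature $\beta_n$. Then
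\[
F(\nu_n,\beta_n)\to\SK(\beta),\qquad W_y(\hat\tau_n,\hat\tau_n)\to\psi_\beta(y)\quad\text{for all }y.
\]
\end{prop}

\begin{proof}[\bf Proof.]
Put $g=g_n=\min\{\beta_n,\omega_n^{-1/4}\}$. Then $g\to\beta$ and $g^2\omega_n\to0$. If $\beta<\infty$, then $g=\beta_n$ for large $n$. We drop the index $n$. Insert, if necessary, a level with exponent $g$, and let $\ell$ be the last level with this exponent. A \emph{$g$-spin} is an $\F_\ell$-measurable spin.

\step1 We move the cavity variable to level $\ell$. Define $S^g(Z)=g^{-1}\log2+\val{\sigma_0Z}$, where the fair sign $\sigma_0$ is now revealed at level $\ell$. Let $Z^\pm$ be the conditional values of $\pm Z$ at level $\ell$. Then
\[
S^g(Z)=\val{g^{-1}\log(e^{gZ^+}+e^{gZ^-})},\qquad S(Z)=\val{\beta_n^{-1}\log2\cosh\beta_nZ}.
\]
The conditional value of $\beta_n^{-1}\log2\cosh\beta_nZ$ at level $\ell$ is at least $\max\{Z^+,Z^-\}$. It is at most $g^{-1}\log(e^{gZ^+}+e^{gZ^-})$, by Minkowski's inequality in $L^{v/g}$ applied at each later exponent $v\geq g$. Hence
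\[
0\leq S^g(Z)-S(Z)\leq g^{-1}\log2,
\]
with $S^g=S$ if $g=\beta_n$. In all cases $S^g-S=o(1)$, uniformly in $Z$.

\step2 We expand the effect of one neighbor. Write the conditional values of $\pm y\tau$ at level $\ell$ as $e_y\pm ym_y$. Then $|e_y|\leq|y|$ and $|m_y|\leq1$. For a $g$-spin $\sigma$,
\[
W_y(\sigma,\tau)=\val{e_y+\epsilon y\sigma m_y},
\]
and only exponents up to $g$ are involved. For bounded $\F_\ell$-measurable $Z$, (H2) with $\Lambda=g$ gives
\begin{equation}\label{taylor}
\val Z=\E Z+\frac g2\,\E\big(\la Z^2\ra-\la Z\ra^2\big)+O\big(g^2\|Z\|_\infty^3\big).
\end{equation}
The terms linear in $\epsilon$ vanish. Integrating over $y$, we find
\begin{equation}\label{one}
\int W_y(\sigma,\tau)\,\nu(dy)=K-\frac12\int_0^gq^\sigma(v)\tilde q(v)\,dv+O(g^2\omega),
\end{equation}
where $K$ does not depend on $\sigma$ and
\[
\tilde q(v)=\int y^2\,\E(\E_vm_y)^2\,\nu(dy).
\]
If $\tau$ is itself a $g$-spin, then $K=g/2$ and $\tilde q=q^\tau$.

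The function $\tilde q$ is a nondecreasing step function with values in $[0,1]$. Let $\tilde\gamma(q)={\rm Leb}\{v<g:\tilde q(v)\leq q\}$, and let $z$ be the Gaussian field of $\tilde\gamma$.

\step3 We replace $Y$ by $z$. Let $Y_s$ be the sum of the Poisson field with intensity $s\nu$ and the independent field $\sqrt{1-s}\,z$. Fix $y$ and an arbitrary independent spin $\kappa$. Under the tilt by $\sigma_0(Y_s+\epsilon y\kappa)$, the variable $\sigma_0$ is a $g$-spin $\sigma$.

Consider the derivative of $S^g(Y_s+\epsilon y\kappa)$ in $s$. The Poisson part contributes \eqref{one}. By Gaussian integration by parts, the Gaussian part contributes $-\frac12\int_0^g(1-q^\sigma\tilde q)\,dv$. The terms containing $q^\sigma$ cancel. Together with Step~1 this gives
\begin{equation}\label{swap}
S(Y+\epsilon y\kappa)=S^g(z+\epsilon y\kappa)+K-\frac g2+o(1),
\end{equation}
uniformly in $y$, $\kappa$ and $\tau$.

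Let $\tilde\sigma$ be the $g$-spin $\sigma_0$ under the tilt by $\sigma_0z$. Subtracting the case $y=0$ from \eqref{swap} gives $W_y(\hat\tau,\kappa)=W_y(\tilde\sigma,\kappa)+o(1)$. Taking first $\kappa=\hat\tau$ and then $\kappa=\tilde\sigma$, we obtain
\begin{equation}\label{Wpsi}
W_y(\hat\tau,\hat\tau)=W_y(\tilde\sigma,\tilde\sigma)+o(1)=\psi_{g,\tilde\gamma}(y)+o(1).
\end{equation}

\step4 We show that $\tilde\gamma$ nearly minimizes $P_g$. Every nondecreasing step function from $[0,g)$ to $[0,1]$ equals $q^\kappa$ for some $g$-spin $\kappa$. Indeed, one can choose a random level in $\F_0$ and reveal a fair sign there. Take $\kappa$ with $q^\kappa=\tilde q$. By \eqref{Delta}, \eqref{one} and \eqref{swap},
\begin{align*}
\M_\nu(\tau)&\geq S(Y)-\int\big(W_y(\kappa,\tau)-\tfrac12W_y(\kappa,\kappa)\big)\nu(dy)\\
&=S^g(z)-\frac14\int_0^g(1-\tilde q^{\,2})\,dv+o(1)=P_g(\tilde\gamma)+o(1).
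\end{align*}
If $\tau$ is a $g$-spin we may take $\kappa=\tau$, and the inequality is an equality. In this way $\tilde\gamma$ can be any step function bounded by $g$. So $F(\nu,\beta_n)\leq\SK(g)+o(1)$.

It follows that $F(\nu_n,\beta_n)$ and $P_{g_n}(\tilde\gamma_n)$ both converge to $\SK(\beta)$. Proposition~\ref{prop:stab} below gives $\psi_{g_n,\tilde\gamma_n}\to\psi_\beta$, and \eqref{Wpsi} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:2}]
For (ii), apply Proposition~\ref{prop:int} to $\nu_{J,d}$ and $\nu_{J',d}$ with $\vep=d^{-k}$. It bounds $F_J-F_{J'}$ from above and from below, up to $d^{-k}$, by expressions of the form
\[
\frac d2\,\E\big[w_d(J/\sqrt d)-w_d(J'/\sqrt d)\big],\qquad w_d(y)=W_y(\hat\tau_d,\hat\tau_d).
\]
By Proposition~\ref{prop:univ}, $w_d\to\psi_\beta$ pointwise. By (H3), $|w_d^{(j)}|\leq C_j\beta^{j-1}$ on $\R$. So all derivatives converge locally uniformly. Taylor's formula of order $2k$ and dominated convergence now give the limit in (ii).

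For (i), take instead $\nu'=\nu_{J,d'}$. Choose $d'\geq d^2$ so large that $|F(\nu',\beta)-\SK(\beta)|\leq d^{-2}$, which is possible by Proposition~\ref{prop:univ}. The second moments of $\nu_{J,d}$ and $\nu'$ agree, and the same argument applies with $k=2$. The assertions about $\beta\to\infty$ in (i) and (ii) follow from Theorem~\ref{thm:1}.

For (iii), assume that $p=\E J^4/\E J'^4\leq1$. Let $\tilde J=J\eta/\sqrt p$, where $\eta$ is an independent Bernoulli variable with mean $p$. Then $F_{\tilde J}(d/p,\beta)=F_J(d,\beta)$. Hence $R_{\tilde J}=R_J/p^2$. Also $\E\tilde J^4=\E J'^4$ and $\rho(\tilde J)=\rho(J)$. By (ii) with $k=3$,
\[
R_{\tilde J}(\beta)+R_{J'}(\beta)\geq A_3(\beta)\,(\E J'^4)^2\,|\rho(J)-\rho(J')| ,
\]
and $A_3(\beta)\geq c\beta$.
\end{proof}

\section{Ground state energies}\label{sec:zero}

The third main result shows that the divergence of the coefficients reflects a real failure at zero temperature.

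\begin{thm}\label{thm:3}
\begin{itemize}
\item[\rm(i)] There are $J,J'$ with equal finite moments up to order six with the following two properties. For every $\beta<\infty$,
\[
F_J(d,\beta)-F_{J'}(d,\beta)=o(d^{-2}).
\]
For no constants $a_0,a_1$ is
\[
F_J(d,\infty)-F_{J'}(d,\infty)=a_0+a_1/d+O(d^{-2}).
\]
In particular, at least one of the two ground state energies has no expansion of this form.
\item[\rm(ii)] For each $n\geq3$ there is $c_n>0$ with the following property. There are admissible $\nu\neq\nu'$, supported in an arbitrarily small interval around zero and with equal moments of all orders below $2n$, such that
\[
|F(\nu,\infty)-F(\nu',\infty)|\geq c_n\int|u|^5(\nu+\nu')(du).
\]
\end{itemize}
\end{thm}

We first compute the response of the ground state energy to a rare set of bonds.

\begin{lem}\label{lem:resp}
Let $\lambda$ be a finite symmetric signed measure with compact support, and let $\vep>0$. There is $\omega_0>0$ with the following property. If $\eta>0$, and if $\nu$ and $\nu+\eta\lambda$ are admissible with third absolute moments at most $\omega_0$, then
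\[
\Big|F(\nu+\eta\lambda,\infty)-F(\nu,\infty)-\frac\eta2\int\psi_\infty\,d\lambda\Big|\leq\vep\eta .
\]
\end{lem}

\begin{proof}[\bf Proof.]
Otherwise there are counterexamples $(\nu_n,\eta_n)$ whose third absolute moments tend to zero. Choose $\beta_n\to\infty$ with $\beta_n^{-1}=o(\eta_n)$. Replacing the ground state energies by free energies at $\beta_n$ costs $o(\eta_n)$. Apply Proposition~\ref{prop:int} with an error that is $o(\min\{\eta_n,1\})$. The difference of free energies, divided by $\eta_n$, then lies up to $o(1)$ between two quantities of the form $\frac12\int W_y(\hat\tau_n,\hat\tau_n)\lambda(dy)$. By Proposition~\ref{prop:univ} and the bound $|W_y|\leq|y|$, both converge to $\frac12\int\psi_\infty d\lambda$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:3}]
\step1 For $n\geq3$, consider the signed measure
\[
\lambda_y=\sum_{j=-n}^n(-1)^j\binom{2n}{n+j}\delta_{jy}.
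\]
It annihilates polynomials of degree below $2n$. By \eqref{spec},
\[
h(y):=-\int\psi_\infty\,d\lambda_y=\int\frac{(2\sin(\xi y/2))^{2n}}{\xi^2}\,\mu_\infty(d\xi).
\]
By \eqref{tail}, there is a constant $L$ such that $\mu_\infty(R\leq|\xi|\leq LR)\geq cR^{-3}$ for all $R\geq1$. Taking $R=1/(Ly)$ gives a lower bound on $h$, and \eqref{tail} also gives the matching upper bound:
\begin{equation}\label{h}
c_ny^5\leq h(y)\leq C_ny^5,\qquad 0<y\leq1/L .
\end{equation}

\step2 We prove (ii). Fix a small $y$, and let $J$ be a random sign. Put
\[
\nu=(1-\theta)\nu_{J,d}+\eta|\lambda_y|,\qquad \nu'=\nu+\eta\lambda_y,
\]
where $\theta=\eta\int u^2|\lambda_y|(du)$. Take $\eta$ small, and then $d$ so large that $d^{-3/2}\leq\eta y^5$ and $d^{-1/2}\leq y$. Both measures are admissible and supported in $[-ny,ny]$. Their fifth absolute moments are at most $C_n\eta y^5$. By Lemma~\ref{lem:resp} and \eqref{h}, their ground state energies differ by at least $c_n\eta y^5/4$.

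\step3 We construct the laws in (i). Take $n=4$. For a large constant $K$ and a function $D$, put
\[
\mathcal LD(d)=D(d)-(K+1)D(Kd)+KD(K^2d).
\]
The operator $\mathcal L$ annihilates $1$ and $1/d$. By \eqref{h}, we can fix $K$ so that
\begin{equation}\label{K}
h(y)-(K+1)K\,h(y/\sqrt K)+K^3h(y/K)\geq cy^5,\qquad 0<y\leq1/L .
\end{equation}
Indeed, the middle term is $O(K^{-1/2}y^5)$ and the last term is positive.

For $i\geq1$, let
\[
y_i=4^{-i}/L,\qquad w_i=2^{-i}y_i^{-6}d_i^{-3},\qquad \Lambda_i=w_i\lambda_{y_i\sqrt{d_i}},
\]
where the numbers $d_i\to\infty$ will be chosen large. The sixth moment of $\sum_i|\Lambda_i|$ is at most $C\sum_i2^{-i}$. Its mass and its second moment are at most $1/2$ if the $d_i$ are large. Adding atoms at $0$ and $\pm2$, we obtain a symmetric probability measure $\pi\geq\sum_i|\Lambda_i|$ with unit variance and with sixth moment bounded by an absolute constant.

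For $b\in\{0,1\}^{\mathbb N}$, let $J_b$ have law $\pi+\sum_ib_i\Lambda_i$, and let $J$ have law $\pi$. All these laws are probability measures dominated by $2\pi$, and their moments agree up to order six. By Theorem~\ref{thm:2}(ii), $F_J(d,\beta)-F_{J_b}(d,\beta)=o(d^{-2})$ for all $b$ and all $\beta<\infty$.

\step4 Let $D_b(d)=F_J(d,\infty)-F_{J_b}(d,\infty)$. At degree $md_i$, with $m\in\{1,K,K^2\}$, switching $b_i$ from $0$ to $1$ adds the measure $md_iw_i\lambda_{y_i/\sqrt m}$ to $\nu_{J_b,md_i}$. The third absolute moments of these measures are at most $Cd_i^{-1/2}$, whatever the other $b_j$ and $d_j$ are.

We may therefore choose each $d_i$ so large that Lemma~\ref{lem:resp} applies to the three measures $\lambda_{y_i/\sqrt m}$, with $\vep$ a sufficiently small multiple of $y_i^5$. By \eqref{K}, switching $b_i$ then changes $\mathcal LD_b(d_i)$ by at least
\[
c\,d_iw_iy_i^5\geq c\,2^{i}d_i^{-2},
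\]
for every choice of the other coordinates of $b$.

Now choose the $b_i$ by independent fair coins. For each $i$, the event $|\mathcal LD_b(d_i)|\geq c\,2^{i-1}d_i^{-2}$ has probability at least $1/2$. By Fatou's lemma, there is a sequence $b$ for which infinitely many of these events occur. For this $b$, $\mathcal LD_b(d)$ is not $O(d^{-2})$. So $D_b$ is not of the form $a_0+a_1/d+O(d^{-2})$, and we take $J'=J_b$.
\end{proof}

\section{Estimates for the Parisi solution}\label{sec:par}

Let $\beta<\infty$, and write $m=\partial_x\Phi_\gamma$ and $\chi=\partial_x^2\Phi_\gamma$. By It\^o's formula, along the Parisi diffusion,
\[
dm=\chi\,dB,\qquad d\chi=-\gamma\chi^2dq+\partial_x\chi\,dB .
\]
At $q=1$ we have $\chi=\beta(1-m^2)$. Start the diffusion at $(q,x)$, and use that $\gamma$ is nondecreasing and at most $\beta$. This gives $\chi(q,x)\geq\gamma(q)(1-m(q,x)^2)$. Since $m$ is odd, it follows that
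\begin{equation}\label{tanh}
|m(q,x)|\geq\tanh\big(\gamma(q)|x|\big).
\end{equation}

We use the following known facts about the minimizer $\gamma_\beta$ \cite{ACprop,JT}. First,
\begin{equation}\label{opt}
\int_0^1(\gamma-\gamma_\beta)(q)\,\big(\E m(q,X_q)^2-q\big)\,dq\geq0
\end{equation}
for every competitor $\gamma$, where $m$ and $X$ belong to $\gamma_\beta$. Second, $\E m(q,X_q)^2=q$ on the support of the Parisi measure $T\,d\gamma_\beta$. For $\beta>1$ this support is an interval $[0,q_\beta]$ with $0<q_\beta<1$, by Lopatto's theorem \cite{Lop}. Differentiating in $q$, we obtain the marginality identities
\begin{equation}\label{marg}
\E\big(1-m(q,X_q)^2\big)=1-q,\qquad \E\chi(q,X_q)^2=1,\qquad 0\leq q\leq q_\beta .
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop:par}]
Write $\gamma=\gamma_\beta$, $\Phi=\Phi_\gamma$ and $\delta=1-q$.

\step1 We bound the density $p(q,x)$ of $X_q$. By Girsanov's theorem and \eqref{PDE}, the law of $X$ on $[0,q]$ has density $\exp\int_0^q\gamma(u)\,d\Phi(u,B_u)$ with respect to Wiener measure. Integrating by parts, we get
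\[
p(q,x)=\frac{e^{-x^2/(2q)}}{\sqrt{2\pi q}}\,e^{\gamma(q)\Phi(q,x)}\;\E\exp\Big(-\int_{[0,q]}\Phi\big(u,\mathfrak b_u+ux/q\big)\,d\gamma(u)\Big),
\]
where $\mathfrak b$ is a Brownian bridge on $[0,q]$ and $\gamma(0-)=0$. Since $\Phi$ is even and convex in $x$, the last factor is even and log-concave by Pr\'ekopa's theorem. Its logarithm is $\gamma(q)$-Lipschitz. Also $0\leq\Phi(q,x)-\Phi(q,0)\leq|x|$. With $p_q=p(q,0)$, we conclude that
\begin{equation}\label{harnack}
p_q\,e^{-\gamma(q)|x|-x^2/(2q)}\leq p(q,x)\leq p_q\,e^{\gamma(q)|x|}.
\end{equation}

\step2 We prove (a). Suppose that $q\leq q_\beta$ and that $\gamma=\gamma(q)$ satisfies $\gamma^2q\geq1$. By \eqref{tanh}, \eqref{marg} and \eqref{harnack},
\[
\delta\leq p_q\int\sech^2(\gamma x)\,e^{\gamma|x|}dx\leq\frac{Cp_q}\gamma .
\]
By \eqref{tanh} again, $\int_{|x|\leq1/\gamma}\chi\,dx\geq2\tanh1$. So the Cauchy--Schwarz inequality gives
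\[
1=\E\chi^2\geq cp_q\int_{|x|\leq1/\gamma}\chi^2dx\geq cp_q\gamma .
\]
Combining the two bounds, $\gamma(q)^2\delta\leq C$.

At $q=q_\beta$ we have $m=\tanh\beta x$ and $\chi=\beta\sech^2\beta x$. So \eqref{marg} gives
\[
\delta_\beta=\E\sech^2\beta X_{q_\beta}\geq\E\sech^4\beta X_{q_\beta}=\beta^{-2}.
\]
If $\beta^2q_\beta<1$, then $|X_{q_\beta}|\leq T+|B_{q_\beta}|$ and hence $\E\sech^4\beta X_{q_\beta}\geq c$. This is impossible for large $\beta$. So the previous paragraph applies at $q_\beta$, and $\delta_\beta\leq C\beta^{-2}$. In particular we may assume that $q_\beta\geq3/4$.

The bound $\gamma(q)\leq C\delta^{-1/2}$ now holds on $[1/2,q_\beta]$. It holds on $[0,1/2]$ by monotonicity, and on $[q_\beta,1)$ because $\beta\leq C\delta_\beta^{-1/2}$.

\step3 We prove (b). For $0\leq s\leq1/2$, the function
\[
\delta^{-1/2}\Phi_{\gamma'}(q+\delta s,\sqrt\delta\,x)
\]
is $1$-Lipschitz in $x$. It solves \eqref{PDE} with a coefficient bounded by an absolute constant, by (a). Interior regularity, obtained by iterating Duhamel's formula, bounds each of its $x$-derivatives at $s=0$. Scaling back gives (b).

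\step4 We prove (c). We may assume that $r\leq1/2$. Put $s=1-r^2$, so that $3/4\leq s\leq q\leq q_\beta$. By (b), $|m(s,x)|\leq1/2$ for $|x|\leq cr$. So \eqref{marg} and \eqref{harnack} give $r^2\geq cp_sr$, that is, $p_s\leq Cr$.

By (a), the drift moves $X$ by at most $Cr$ after time $s$. Using \eqref{harnack} once more,
\[
\P(|X_q|\leq r)\leq\int p_s\,e^{C|x|/r}\cdot2\exp\Big(-\frac{(|x|-Cr)_+^2}{2r^2}\Big)dx\leq Cr^2 .
\]

\step5 We prove (d). Let $\delta_\beta\leq\delta\leq1/4$. We have $m(q,x)=\E[\tanh\beta X_1\mid X_q=x]$. The drift after time $q$ is at most $C\sqrt\delta$, and $\beta\sqrt\delta\geq1$. Therefore
\[
1-m(q,x)^2\leq Ce^{-2|x|/\sqrt\delta}.
\]
By \eqref{marg} and (c), for every $K\geq1$,
\[
\delta\leq\P(|X_q|\leq K\sqrt\delta)+Ce^{-K}\,\E e^{-|X_q|/\sqrt\delta}\leq\P(|X_q|\leq K\sqrt\delta)+Ce^{-K}\delta .
\]
Fix $K$ large, so that $\P(|X_q|\leq K\sqrt\delta)\geq\delta/2$. Given $X_q$, we have $|X_1-X_q|\leq C\sqrt\delta$ with probability at least $1/2$. Hence $\P(|X_1|\leq C'\sqrt\delta)\geq\delta/4$ for a constant $C'\geq2$. Taking $\delta=(r/C')^2$ proves (d).
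\end{proof}

It remains to prove the stability statement used in Proposition~\ref{prop:univ}. At zero temperature a minimizing sequence need not be bounded in $L^1$, so uniqueness of the minimizer does not suffice. We adapt the control argument for strict convexity from \cite{AC15,JT}.

\begin{prop}\label{prop:stab}
Let $g_n<\infty$ and $g_n\to\beta\in(0,\infty]$. Suppose that $\gamma_n\leq g_n$ and $P_{g_n}(\gamma_n)\to\SK(\beta)$. Then $\psi_{g_n,\gamma_n}\to\psi_\beta$ pointwise.
\end{prop}

\begin{proof}[\bf Proof.]
If $\beta<\infty$, then $\gamma_n\to\gamma_\beta$ in $L^1$ by Helly's theorem and uniqueness, and we are done. Let $\beta=\infty$.

\step1 A constant control in \eqref{control} gives $P_{g_n}(\gamma_n)\geq\frac12\int_0^1(1-q)\gamma_n\,dq$. Hence $\gamma_n(q)\leq C(1-q)^{-2}$. Along a subsequence, $\gamma_n\to\bar\gamma$ almost everywhere and in $L^1[0,1-\delta]$ for every $\delta>0$.

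Constant controls and the inequality $|\alpha|-\alpha^2/2\leq1/2$ also give the following estimates, uniformly in $\gamma_n$:
\begin{align*}
\Phi_{\gamma_n}(1-\delta,x)&=|x|+\frac12\int_{1-\delta}^1\gamma_n+O(\sqrt\delta+g_n^{-1}),\\
U(1-\delta,a,b,y)&=\max_{\sigma,\sigma'}(a\sigma+b\sigma'+y\sigma\sigma')+\int_{1-\delta}^1\gamma_n+O(\sqrt\delta+g_n^{-1}).
\end{align*}
In the second line the integral cancels from \eqref{psi}. So $\psi_{g_n,\gamma_n}$ is determined, up to $O(\sqrt\delta+g_n^{-1})$, by an $L^1$-continuous function of $\gamma_n$ restricted to $[0,1-\delta]$. It therefore suffices to prove that $\bar\gamma=\gamma_\infty$.

If $\bar\gamma=0$, the first line gives $\SK(\infty)\geq\sqrt{2/\pi}=P_\infty(0)$. This is false, because the unique minimizer $\gamma_\infty$ is not zero \cite{ACZ}. Thus $\bar\gamma(q)>0$ for $q$ near $1$.

\step2 Write $g=g_n$. Let $X$ be the diffusion of the minimizer $\gamma_g$, and put
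\[
\alpha_q=\partial_x\Phi_{\gamma_g}(q,X_q),\qquad D_q=\int_0^q(\gamma_n-\gamma_g)\,\alpha_u\,du .
\]
Let $f(x)=g^{-1}\log2\cosh gx$. It\^o's formula for $\Phi_{\gamma_n}(q,X_q+D_q)$ gives
\[
\Phi_{\gamma_n}(0,0)=\E f(X_1+D_1)-\frac12\int_0^1\gamma_n\,\E\alpha_q^2\,dq+\mathcal G_n,
\]
where
\[
\mathcal G_n=\frac12\,\E\int_0^1\gamma_n(q)\big(\partial_x\Phi_{\gamma_n}(q,X_q+D_q)-\alpha_q\big)^2dq .
\]
The same identity holds for $\gamma_g$, with $D=0$ and no last term. Since $f$ is convex and $\alpha$ is a martingale with $\alpha_1=f'(X_1)$,
\[
\E f(X_1+D_1)\geq\E f(X_1)+\int_0^1(\gamma_n-\gamma_g)\,\E\alpha_q^2\,dq .
\]
Combining these with \eqref{opt}, we get $\mathcal G_n\leq P_g(\gamma_n)-P_g(\gamma_g)\to0$.

\step3 Proposition~\ref{prop:par}(a), Helly's theorem and uniqueness give $\gamma_g\to\gamma_\infty$ in $L^1$. By Proposition~\ref{prop:par}(b), $\partial_x\Phi_{\gamma_g}$ and $X$ converge, locally uniformly in $q<1$, to their zero-temperature versions $m_\infty$ and $X^\infty$. Now use \eqref{tanh} for $\gamma_n$, together with Fatou's lemma. For almost every $q$ near $1$, almost surely,
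\[
\tanh\Big(\bar\gamma(q)\Big|X_q^\infty+\int_0^q(\bar\gamma-\gamma_\infty)(u)\,m_\infty(u,X^\infty_u)\,du\Big|\Big)\leq|m_\infty(q,X^\infty_q)| .
\]
Both sides are continuous functions of the path of $X^\infty$ on $[0,q]$, whose law is equivalent to Wiener measure. So the inequality holds for every continuous path $x$ starting at zero. If also $x_q=0$, it says that
\[
\int_0^q(\bar\gamma-\gamma_\infty)(u)\,m_\infty(u,x_u)\,du=0 .
\]
Let $x$ tend to $+\infty$ on an open subinterval of $(0,q)$ and vanish elsewhere. Since $m_\infty(u,0)=0$ and $m_\infty(u,+\infty)=1$, the integral of $\bar\gamma-\gamma_\infty$ over that subinterval is zero. Hence $\bar\gamma=\gamma_\infty$ almost everywhere.
\end{proof}

\end{document}
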